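\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\mathsf p}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Scal}{{\rm Scal}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\hfill$\Box$\medskip}

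\begin{document}
\begin{center}
{\Large\bf Levi-Civita curvature and spectral curvature agree\\[1mm] on orientable tame spectral triples}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The scalar curvature of a noncommutative manifold can be defined from the Levi-Civita connection on one-forms, or from the heat trace of the Laplacian. We prove that the two definitions agree on every finite, orientable, tame spectral triple with a Riemannian bilinear metric, and we prove the same for the Ricci curvature. No pseudodifferential calculus, group action or underlying manifold is assumed. If every one-form comes from a Hochschild cycle, we obtain the complete heat expansion, with the classical universal coefficients evaluated on the Levi-Civita curvature, together with Gauss-Bonnet-Chern and Atiyah-Singer formulas. Without orientability, the two curvatures can have opposite signs.
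\end{abstract}

\section{Introduction}

Noncommutative geometry has two notions of curvature:

\smallskip
\noindent (a) the curvature of a torsionless metric connection (\cite{FGR}, \cite{Ro}, \cite{BGM}, \cite{BM}, \cite{MR1});

\noindent (b) the second coefficient in the small time expansion of a heat trace (\cite{CM}, \cite{FGK}, \cite{FK}).
\smallskip

On a closed Riemannian manifold they coincide, by the formula
$$\Tr(ae^{-t\Delta})=(4\pi t)^{-n/2}\int a\,\big(1+\tfrac t6\Scal+O(t^2)\big).$$
Bhowmick, Goswami and Mukhopadhyay begin \cite{BGM} by contrasting the two approaches. They then carry out (a) for bilinear metrics on the spectral triples which they call tame. Their connection was described by a Koszul formula in \cite{BGL} and extended to conformally deformed metrics in \cite{BGJ}. Mesland and Rennie constructed Levi-Civita connections on more general bimodules \cite{MR1}. They also proved a Weitzenb\"ock formula and showed that the scalar curvature is invariant under $\theta$-deformations \cite{MR2}, leaving approach (b) aside.

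As far as we know, (a) and (b) have been compared only where the operator is explicit, as on noncommutative tori and isospectral deformations of manifolds. For flat tori, Gayral, Iochum and Vassilevich \cite{GIV} showed that the heat coefficients keep their classical form under a Diophantine condition. For abstract spectral triples, heat asymptotics are usually a hypothesis (see \cite{Po} for a recent instance).

In this article we prove that (a) and (b) agree. Consider a tame spectral triple over $\A$, with one-forms of rank $n$, a Riemannian bilinear metric and a Riemannian volume $\tau$. Assume that the Laplacian $\Delta_0=d^*d$ is finitely summable, has $\A$ as its space of smooth vectors, and has only the constants in its kernel. Assume also Connes' orientability axiom. Theorem \ref{main} says that
\begin{equation}\label{intro}
\Tr(ae^{-t\Delta_0})=\frac{\vol}{(4\pi t)^{n/2}}\Big(\tau(a)+\frac t6\,\tau(a\,\Scal)+o(t)\Big),\qquad \vol>0,
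\end{equation}
where $\Scal$ is the scalar curvature of the connection of \cite{BGM}. This holds on a dense subspace of $\A$ which contains the center. It holds on all of $\A$ as soon as the left hand side has a two-term expansion there, that is, as soon as (b) is defined. The Ricci curvature is recovered in the same way from the Laplacian on one-forms.

A stronger homological hypothesis, namely that every one-form comes from a Hochschild cycle, gives the whole expansion for every operator of Laplace type. We deduce the Gauss-Bonnet-Chern formula, and the index formula with the $\hat A$-form of the Levi-Civita connection (Theorem \ref{dirac}).

There are three ingredients in the proof. First, the universal identities of Riemannian geometry hold on a tame triple. Second, Hochschild one-cycles can play the role of coordinate functions: inserted in the heat trace, they give a recursion which gains a factor $t^{1/2}$ each time it is used. Third, orientability allows the recursion to be used twice, once through the left action of $\A$ and once through the right action. This is exactly enough to reach the curvature term. The use of commutators in place of a symbol calculus goes back to Higson's proof of meromorphic continuation on manifolds \cite{Hi} (see also \cite{GB}). The transfer of universal formulas from matrix coefficients appears for flat tori in \cite{GIV}.

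Our results concern bilinear metrics. They do not cover the conformal metrics of \cite{CM}, whose spectral curvature involves the modular operator, or the non-tame calculi of \cite{MR1}.

The article is arranged as follows. Section \ref{prelim} recalls tame triples and discusses orientability. Section \ref{natural} proves the transfer principle, and Section \ref{heat} proves the general heat trace theorem. Sections \ref{curv} and \ref{diracsec} apply it to Hodge Laplacians and to Dirac operators. The last three sections treat the examples of \cite{BGM} and show that the homological hypotheses cannot be omitted.

Throughout, $\A$ is a unital $*$-subalgebra of a $C^*$-algebra, $\Z$ is its center and $i=\sqrt{-1}$. For an algebra $\B$, the linear span of the commutators is written $[\B,\B]$, and a product of subspaces means the linear span of the products. Asymptotic statements refer to $t\to0^+$.

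\section{Preliminaries}\label{prelim}

\subsection{Tame spectral triples and their curvature}

Let $(\A,\HH,D)$ be a spectral triple, $da=i[D,a]$ and $\E=\Omega^1_D(\A)$. Let $\Z(\E)$ be the set of one-forms commuting with $\A$. Following \cite{BGM}, the triple is \emph{tame} if three conditions hold: $\E$ is a finitely generated projective right module; the multiplication map $\Z(\E)\otimes_\Z\A\to\E$ is bijective; and the kernel of $\wedge:\E\otimes_\A\E\to\Omega^2_D(\A)$ is the range of $1+\sigma$, where $\sigma$ is the bimodule map which flips central one-forms. A \emph{bilinear metric} is a nondegenerate bimodule map $g:\E\otimes_\A\E\to\A$ with $g\sigma=g$.

\begin{dfn}
A bilinear metric is Riemannian of rank $n\geq1$ if there are self-adjoint $e_1,\dots,e_m\in\Z(\E)$ such that all $g(e_j\otimes e_k)$ are self-adjoint and
$$\omega=\sum_je_j\,g(e_j\otimes\omega)\quad(\omega\in\E),\qquad \sum_jg(e_j\otimes e_j)=n.$$
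\end{dfn}

If the algebras $M_m(\A)$ are closed under holomorphic functional calculus, every positive bilinear metric has such a frame $(e_j)$. Indeed, the Gram matrix $G$ of a set of self-adjoint central generators has complemented range, so $0$ is not an accumulation point of its spectrum. One multiplies the generators by $G^{-1/2}$, taken to be zero on the kernel. From now on we fix a tame triple and a Riemannian bilinear metric of rank $n$.

Let $L$ be the $\Z$-module of bimodule maps $\E\to\A$. Each $X\in L$ acts on $\A$ as the derivation $X(a)=X(da)$. We call $X$ \emph{real} if this derivation commutes with $*$. The metric identifies $L$ with $\Z(\E)$, so $L$ is projective of rank $n$ over $\Z$ and carries a $\Z$-valued metric $g$. The fields $X_j=g(e_j\otimes\cdot)$ are real, and
$$da=\sum_je_jX_j(a),\qquad X=\sum_jg(X,X_j)X_j .$$

We use two results of \cite{BGL}: $L$ is closed under commutators of derivations, and the Levi-Civita connection of \cite{BGM} corresponds to the covariant derivative $\nabla_XY$ on $L$ given by the usual Koszul formula. Its Riemann tensor $R$, Ricci tensor $\Ric$ and scalar curvature $\Scal$ take values in $\Z$. We normalize them as in Riemannian geometry. Put $\dv X=\sum_jg(\nabla_{X_j}X,X_j)$. Since $\sum_jX_j\otimes X_j$ is parallel,
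\begin{equation}\label{div}
\sum_j\big(\nabla_{X_j}X_j+(\dv X_j)X_j\big)=0.
\end{equation}

\subsection{Hochschild cycles and orientability}

\begin{dfn}
A coefficient algebra is a unital algebra $\B$ with a unital homomorphism from $\Z$ into its center, a $\Z$-linear map $X\mapsto\delta_X$ from $L$ to the derivations of $\B$, and an alternating $\Z$-bilinear map $F:L\times L\to\B$, such that $\delta_Xz=X(z)$ for $z\in\Z$ and
$$[\delta_X,\delta_Y]-\delta_{[X,Y]}=[F(X,Y),\,\cdot\,],\qquad \sum_{\rm cyclic}\big(\delta_XF(Y,W)-F([X,Y],W)\big)=0 .$$
A $\Z$-linear map $\omega:L\to\B$ is cyclic in $\B$ if there are finitely many $T_r,b_r\in\B$ with
\begin{equation}\label{cyc}
\sum_r[T_r,b_r]=0,\qquad \omega(X)-\sum_rT_r\,\delta_X(b_r)\in[\B,\B]\quad(X\in L).
\end{equation}
\end{dfn}

The first equation says that $\sum T_r\otimes b_r$ is a Hochschild one-cycle. The cyclic forms are a $\Z$-module. The basic example of a coefficient algebra is $\B=\A$ with $\delta_X=X$ and $F=0$. We abbreviate $\delta_{X_j}$ to $\delta_j$.

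\begin{dfn}
The triple is orientable if there is a Hochschild $n$-cycle $c=\sum a_0\otimes\dots\otimes a_n$ such that the form
$$v(Y_1,\dots,Y_n)=\sum\sum_{\pi\in S_n}{\rm sgn}(\pi)\,a_0Y_{\pi(1)}(a_1)\cdots Y_{\pi(n)}(a_n)$$
is $\Z$-valued and generates $\Lambda^nL^*$. It is weakly orientable if every central one-form is cyclic in $\A$. It has enough cycles if every one-form is cyclic in $\A$.
\end{dfn}

The first notion is Connes' orientability axiom \cite{Co}, expressed in the calculus. The other two hold trivially when $\A$ is commutative.

\begin{lmma}\label{cycles}
\begin{enumerate}
\item[i.] An orientable triple is weakly orientable.
\item[ii.] A weakly orientable triple with $\A=\Z+[\A,\A]$ has enough cycles.
\item[iii.] Replacing $\delta_X$ by $\delta_X+[\Gamma_X,\cdot]$, with $\Gamma_X\in\B$, does not change the cyclic forms.
\item[iv.] Let $\A$ or $\A^{\rm op}$ map to $\B$, compatibly with $\Z$ and with the derivations, and let $T\in\B$ commute with the image. If $\omega$ is cyclic in $\A$, then $T\omega$ is cyclic in $\B$.
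\end{enumerate}
\end{lmma}

\pf The cap product with a derivation $Y$ is $\iota_Y(a_0\otimes\dots\otimes a_k)=a_0Y(a_1)\otimes a_2\otimes\dots\otimes a_k$. These maps send cycles to cycles. They anticommute on homology, because the cup product on $HH^*(\A,\A)$ is graded commutative \cite{Ge}. Hence $\iota_{Y_n}\cdots\iota_{Y_1}c$ equals $v(Y_1,\dots,Y_n)/n!$ modulo $[\A,\A]$. So the one-cycle $n!\,\iota_{Y_{n-1}}\cdots\iota_{Y_1}c$ shows that $v(Y_1,\dots,Y_{n-1},\cdot)$ is cyclic. Such forms span $L^*$ over $\Z$, which proves i.

Part ii. is immediate, and iii. follows from $T[\Gamma,b]=[T\Gamma,b]+[b,T]\Gamma$. For iv., multiply the first legs of the cycle by $T$. In the case of $\A^{\rm op}$, note that reversing a product changes it by a commutator. \eop

\section{Natural expressions in the curvature}\label{natural}

\subsection{The transfer principle}

Let $\B$ be a coefficient algebra. A tensor is a $\Z$-multilinear map $L^k\to\B$. Tensors are differentiated with $\delta$ and the Levi-Civita connection. A \emph{natural expression} is a formula built from $g$, $R$, $F$ and finitely many auxiliary tensors by covariant derivatives, products taken in the order written, permutations of arguments, contractions with $g$, and linear combinations.

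\emph{Classical data} consist of any Riemannian metric on the torus $\mathbb T^n$, the algebra $\B=C^\infty(\mathbb T^n,M_N(\mathbb C))$ for any $N$, and any unitary connection. The auxiliary tensors are arbitrary, except that some of them may be required to be self-adjoint.

\begin{ppsn}\label{transfer}
A natural expression which vanishes for all classical data vanishes for every coefficient algebra.
\end{ppsn}

\pf Choose finitely many $s\in\Z$ which generate the unit ideal and for which $L[1/s]$ is free. All the data localize, and $\B\to\bigoplus_s\B[1/s]$ is injective. So we may assume that $L$ has a basis $Y_1,\dots,Y_n$. We shall construct formal coordinates, as in the formal version of Lie's third theorem.

Let $\mathfrak g=L\oplus\B$, and write $\xi_X$ for the element $X$ of the first summand. Extend the commutator of $\B$ by
$$[\xi_X,\xi_Y]=\xi_{[X,Y]}+F(X,Y),\qquad[\xi_X,T]=\delta_XT .$$
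The axioms of a coefficient algebra give the Jacobi identity. The element $u=\xi_X+T$ acts on $\Z$ as $X$, and $[u,zw]=z[u,w]+u(z)w$. With $\xi_j=\xi_{Y_j}$ and formal variables $x_1,\dots,x_n$, put
$$\hat z=e^{x_1Y_1}\cdots e^{x_nY_n}z,\qquad \hat u=e^{x_1\ad\xi_1}\cdots e^{x_n\ad\xi_n}u,\qquad\theta_j=e^{x_1\ad\xi_1}\cdots e^{x_{j-1}\ad\xi_{j-1}}\xi_j .$$
The hat respects products, brackets and the action on $\Z$. With $\partial_j=\partial/\partial x_j$ we have
\begin{equation}\label{MC}
\partial_j\hat z=\theta_j(\hat z),\qquad\partial_j\hat u=[\theta_j,\hat u],\qquad\partial_j\theta_k-\partial_k\theta_j=[\theta_j,\theta_k].
\end{equation}
Since $\theta_j(0)=\xi_j$, we can write uniquely $\hat u=\sum_jv_j\theta_j+B$ with $v_j\in\Z[[x]]$ and $B\in\B[[x]]$. Define $\rho(u)=\sum_jv_j\partial_j+B$. Then $\rho(zu)=\hat z\rho(u)$, $\rho(T)=\hat T$ and $\widehat{u(z)}=\sum_jv_j\partial_j\hat z$.

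If $\hat w=\sum_jv'_j\theta_j+B'$, the Leibniz rule and \eqref{MC} give
\begin{align*}
[\hat u,\hat w]&=\sum_jv_j[\theta_j,\hat w]-\sum_jv'_j[\theta_j,\hat u]-\sum_{j,k}v_jv'_k[\theta_j,\theta_k]+[B,B']\\
&=\sum_{j,k}(v_j\partial_jv'_k-v'_j\partial_jv_k)\theta_k+\sum_j(v_j\partial_jB'-v'_j\partial_jB)+[B,B'].
\end{align*}
Thus $\rho$ preserves brackets.

Write $\rho(\xi_j)=\hat Y_j+\Gamma(\hat Y_j)$. Here the $\hat Y_j$ are a frame of formal vector fields with coefficients in $\Z[[x]]$, and $\Gamma$ is a formal connection form with coefficients in $\B[[x]]$. To every tensor $S$, including $g$, associate the formal tensor whose components in the frame $(\hat Y_j)$ are the hats of the components of $S$ in the basis $(Y_j)$. By the properties of $\rho$ and the Koszul formula, this correspondence preserves covariant derivatives and both curvatures. Hence it preserves all natural expressions. Setting $x=0$ recovers the original components.

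Consequently, each component of our expression is obtained by substitution into a fixed polynomial. Its commuting variables are Taylor coefficients of the metric and the inverse of the determinant at $0$. Its noncommuting variables are Taylor coefficients of $\Gamma$ and of the auxiliary tensors. Classical data realize all real jets of positive metrics, and all jets of skew-Hermitian, Hermitian or arbitrary matrices, as the case may be. These sets are Zariski dense, so the polynomial vanishes on complex matrices of every size. Matrices of all sizes satisfy no common polynomial identity. Hence the polynomial is zero. \eop

\subsection{Symbols}

Suppose that $\B$ acts on a vector space which also carries operators $\nabla_X$, $\Z$-linear in $X$, with
$$[\nabla_X,T]=\delta_XT,\qquad [\nabla_X,\nabla_Y]=\nabla_{[X,Y]}+F(X,Y).$$
The iterated covariant derivatives $\nabla^k_{Y_1,\dots,Y_k}$, formed with the Levi-Civita connection, are $\Z$-multilinear. The space of \emph{symbols} is $\cS=\B\otimes_\Z\Sym_\Z L$, filtered by the degree in $L$, which we call the order. We let $\Op(TY_1\cdots Y_k)$ be $T$ times the symmetrization of $\nabla^k_{Y_1,\dots,Y_k}$.

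By the Leibniz rule and the Ricci identity, $\Op(S)\Op(S')=\Op(S\circ S')$ for a symbol $S\circ S'$ given by a natural expression in $S$ and $S'$. We fix these expressions once and for all. The symbol $S\circ S'$ is left $\B$-linear in $S$ and equals $SS'$ up to lower order.

For $Y\in L$, let $\partial_Y$ be the $\Z$-linear derivation of $\Sym L$ with $\partial_YX=g(Y,X)$. For $q\in\Sym^kL$ and $T,b\in\B$,
\begin{equation}\label{prod}
(Tq)\circ b=Tbq+\sum_jT\delta_j(b)\,\partial_{X_j}q+(\text{order}\le k-2).
\end{equation}
Given $V\in\B$, put $\p=-\sum_jX_j^2-V$. Define $S^{(0)}=S$ and $S^{(l+1)}=\p\circ S^{(l)}-S^{(l)}\circ\p$. Since the leading part of $\p$ is central, each step raises the order by at most one. By \eqref{prod},
\begin{equation}\label{b1}
b^{(1)}=-2\sum_j\delta_j(b)X_j+(\text{order }0).
\end{equation}

We quote the classical heat kernel theorem in the following form (\cite{Gi}, and Sections 2.4--2.5 of \cite{BGV}). For classical data with $V=V^*$, take the $k$-th symmetrized covariant derivative of the kernel of $e^{-t\Op(\p)}$ in its first variable, and restrict it to the diagonal. The result has an asymptotic expansion
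$$(4\pi t)^{-n/2}\sum_{l\in\mathbb Z,\ l\ge-k/2}t^lK_{k,l}.$$
Each $K_{k,l}$ is a natural expression in $R,F,V$ which depends only on $n,k,l$. Moreover
$$K_{0,0}=1,\qquad K_{0,1}=\tfrac16\Scal+V,\qquad K_{1,0}=0.$$
For any coefficient algebra we use the same expressions to define a left $\B$-linear map $\kappa:\cS\to\B((t))$ by
$$\kappa(TY_1\cdots Y_k)=\sum_lt^l\,TK_{k,l}(Y_1,\dots,Y_k).$$

\section{The heat trace of a Laplace system}\label{heat}

\begin{dfn}
A Laplace system consists of a self-adjoint operator $P$ on a Hilbert space $\K\neq0$, a $*$-algebra $\B$ of bounded operators preserving $\K^\infty=\bigcap_l{\rm Dom}(P^l)$, an element $V=V^*\in\B$, and operators $\nabla_X$ on $\K^\infty$. We require that $\B$ and the $\nabla_X$ be as in the previous subsection, that $\Z$ act by a $*$-representation, and that:
\begin{enumerate}
\item[i.] for real $X$, the formal adjoint of $\nabla_X$ is $\nabla_X^*=-\nabla_X-\dv X$;
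\item[ii.] $P=\sum_j\nabla_j^*\nabla_j-V$ on $\K^\infty$, where $\nabla_j=\nabla_{X_j}$;
\item[iii.] $\Tr e^{-tP}=O(t^{-\gamma})$ for some $\gamma$.
\end{enumerate}
\end{dfn}

By \eqref{div}, $P=\Op(\p)$. Put $\Theta_t(S)=\Tr(\Op(S)e^{-tP})$. This section is devoted to the following theorem.

\begin{thm}\label{general}
Let a Laplace system be given, and assume one of the following.
\begin{enumerate}
\item[{\rm(I)}] Every $\Z$-linear map $L\to\B$ is cyclic in $\B$.
\item[{\rm(II)}] The triple is weakly orientable and $\Z+[\A,\A]$ is norm dense in $\A$. Moreover $\B=\A\A^\circ\C$, where $a\mapsto a$ and $b\mapsto b^\circ$ are commuting norm continuous representations of $\A$ and $\A^{\rm op}$, which agree on $\Z$ and intertwine $X$ with $\delta_X$. Here $\C$ is a $\delta$-stable subalgebra which commutes with both and contains $\Z$, $V$ and the values of $F$.
\end{enumerate}
Then $\varphi(T)=\lim_{t\to0}(4\pi t)^{n/2}\Tr(Te^{-tP})$ exists for all $T\in\B$ and is a nonzero positive trace.

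In case {\rm(I)}, $\varphi$ is faithful, and for every symbol $S$ there is a complete asymptotic expansion
\begin{equation}\label{full}
\Tr(\Op(S)e^{-tP})\sim(4\pi t)^{-n/2}\varphi(\kappa(S)).
\end{equation}
In case {\rm(II)}, for every $T\in(\Z+[\A,\A])\C$,
\begin{equation}\label{two}
\Tr(Te^{-tP})=(4\pi t)^{-n/2}\Big(\varphi(T)+t\,\varphi\big(T(\tfrac16\Scal+V)\big)+o(t)\Big).
\end{equation}
\end{thm}

\subsection{Elliptic estimates and heat functionals}

Choose $C$ with $P+C\geq1$, and put $\Lambda=(P+C)^{1/2}$ and $\|s\|_k=\|\Lambda^ks\|$.

\begin{lmma}\label{elliptic}
If $S$ has order at most $k$, then $\Op(S)\Lambda^{-k}$ is bounded. Hence, for every $\gamma$ with $\Tr e^{-tP}=O(t^{-\gamma})$, the trace norm of $\Op(S)e^{-tP}$ is $O(t^{-\gamma-k/2})$.
\end{lmma}

\pf Let $\nu_k(s)$ be the sum of the norms $\|Qs\|$, over all products $Q$ of at most $k$ operators $\nabla_j$. Every operator of order at most $k$ is dominated by a multiple of $\nu_k$. We show by induction that $\nu_k\le C_k\|\cdot\|_k$.

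For $k\leq1$ this follows from $\sum_j\|\nabla_js\|^2=\langle(P+V)s,s\rangle$. Let $Q=\nabla_{j_1}Q'$ have length $k\ge1$. Since $[P,Q]$ has order at most $k+1$,
$$\sum_j\|\nabla_jQs\|^2=\langle Q'Ps,\nabla_{j_1}^*Qs\rangle+\langle([P,Q]+VQ)s,Qs\rangle\le C'\big(\nu_{k-1}(Ps)+\nu_k(s)\big)\nu_{k+1}(s).$$
By induction, $\nu_{k+1}(s)^2\le C''\|s\|_{k+1}\nu_{k+1}(s)$, as required. The last claim follows from $\|\Lambda^ke^{-tP/2}\|=O(t^{-k/2})$. \eop

\begin{lmma}\label{perturb}
Let $\Gamma:L\to M_N(\B)$ be $\Z$-linear and skew-adjoint on real fields, and let $V'\in M_N(\B)$ be self-adjoint. Then $\nabla+\Gamma$ and $V'$ define a Laplace system on $\K^N$, with smooth vectors $(\K^\infty)^N$.
\end{lmma}

\pf Let $P'$ be the new operator on $(\K^\infty)^N$. Then $(P'+C)^l-(P+C)^l$ is symmetric of order at most $2l-1$. By Lemma \ref{elliptic} and the Kato-Rellich theorem, $(P'+C)^l$ is essentially self-adjoint, and its closure has the domain of $P^l$. This identifies the smooth vectors. Finally $P'\geq\frac12P-C'$ as forms, which gives the summability. \eop

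\begin{dfn}
A heat functional is a family $G_t$, $0<t\le1$, of linear functionals on $\cS$, of class $C^1$ in $t$, such that for all $T,b\in\B$, $S\in\cS$ and $M>0$,
\begin{align}
\tfrac d{dt}G_t(T)+G_t(T\p)&=O(t^M),\label{H1}\\
G_t(bS)-\sum_{l=0}^N\frac{(-t)^l}{l!}G_t(S\circ b^{(l)})&=O(t^M)\quad\text{for all large }N.\label{H2}
\end{align}
\end{dfn}

\begin{lmma}\label{kms}
$\Theta$ is a heat functional.
\end{lmma}

\pf Equation \eqref{H1} is clear. Next, $\Theta_t(bS)=\Tr(\Op(S)e^{-tP}b)$. Apply Taylor's formula to $s\mapsto e^{-sP}be^{-(t-s)P}$ on $\K^\infty$. With $Q=\Op(b^{(N+1)})$, it shows that the left hand side of \eqref{H2} is
$$\pm\int_0^t\frac{(t-s)^N}{N!}\Tr\big(\Op(S)e^{-sP}Qe^{-(t-s)P}\big)\,ds .$$
Let $k$ be even and at least the order of $S$. By Lemma \ref{elliptic}, the operators $\Op(S)\Lambda^{-k}$, $\Lambda^kQ\Lambda^{-k-N-1}$ and $\Lambda^{-N-1}Q$ are bounded. So we can place $\Lambda^{k+N+1}$ next to the heat operator whose time is at least $t/2$. The trace is then $O(t^{-\gamma-(k+N+1)/2})$, uniformly in $s$, and the integral is $O(t^{(N+1-k)/2-\gamma})$. \eop

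\begin{lmma}\label{formal}
For every coefficient algebra,
$$\kappa(T\p)=-\Big(\frac d{dt}-\frac n{2t}\Big)\kappa(T),\qquad\kappa(S)\,b=\sum_{l\ge0}\frac{(-t)^l}{l!}\kappa(S\circ b^{(l)}).$$
\end{lmma}

\pf If $S$ has order $k$, the $l$-th term of the sum is $O(t^{(l-k)/2})$. So each power of $t$ gives an identity between natural expressions. By Proposition \ref{transfer}, it suffices to treat classical data. These form a Laplace system with $\Theta_t(S)\sim(4\pi t)^{-n/2}\int\tr\kappa(S)$. By Lemma \ref{kms}, applied to $TS$ in place of $S$, both identities hold after multiplying on the left by an arbitrary $T\in\B$ and applying $\int\tr$. Hence they hold. \eop

\subsection{The recursion}

Let $\mathcal M\subseteq\B$ be a $\Z$-submodule. We say that \emph{$G=O(t^\beta)$ on $\mathcal M$} if
$$G_t(Tq)=O(t^{\beta-(n+k)/2})\qquad\text{for all }T\in\mathcal M,\ k\geq0,\ q\in\Sym^kL .$$
The phrase \emph{$G=o(t^\beta)$ on $\mathcal M$} is defined likewise.

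\begin{ppsn}\label{recursion}
Let $\B'\subseteq\B$ be a $\delta$-stable subalgebra containing $\Z$, $V$ and the values of $F$. Let $\mathcal M\subseteq\B'$ be a $\Z$-submodule such that $Tg(Y,\cdot)$ is cyclic in $\B'$ for all $T\in\mathcal M$ and $Y\in L$. Let $G$ be a heat functional with $G=O(t^\beta)$ on $\B'$. Then:
\begin{enumerate}
\item[i.] $G=O(t^{\beta+1/2})$ on $[\B',\B']$;
\item[ii.] $\frac d{dt}\big(t^{n/2}G_t(T)\big)=O(t^{\beta-1/2})$ for $T\in\mathcal M$;
\item[iii.] if $\beta>-\frac12$ and $t^{n/2}G_t(T)\to0$ for all $T\in\mathcal M$, then $G=O(t^{\beta+1/2})$ on $\mathcal M$.
\end{enumerate}
The same holds with $o$ in place of $O$ throughout.
\end{ppsn}

\pf Symbols with coefficients in $\B'$ are closed under $\circ$. Let $T,b\in\B'$ and $q\in\Sym^kL$, and put $w=t^{\beta+1-(n+k)/2}$. In \eqref{H2} with $S=Tq$, the terms with $l\ge2$ are $O(w)$. By \eqref{prod} and \eqref{b1},
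\begin{equation}\label{key}
G_t([b,T]q)=\sum_jG_t\big(T\delta_j(b)\,\partial_{X_j}q\big)+2t\sum_jG_t\big(T\delta_j(b)\,qX_j\big)+O(w).
\end{equation}
The right hand side is $O(t^{-1/2}w)$, which proves i.

Now let $T\in\mathcal M$ and $Y\in L$, and take $T_r,b_r\in\B'$ as in \eqref{cyc} for the form $Tg(Y,\cdot)$. Sum \eqref{key} over the pairs $(T_r,b_r)$. The left hand side vanishes. On the right, $\sum_rT_r\delta_j(b_r)$ equals $Tg(Y,X_j)$ up to an element of $[\B',\B']$. By i., that element contributes $O(w)$. Therefore
\begin{equation}\label{gauss}
G_t(T\,\partial_Yq)+2t\,G_t(TqY)=O(t^{\beta+1-(n+k)/2}).
\end{equation}
Take $q=Y=X_j$ and sum over $j$. Since $\sum_jg(X_j,X_j)=n$, equation \eqref{H1} becomes
$$\tfrac d{dt}G_t(T)=-\tfrac n{2t}G_t(T)+O(t^{\beta-(n+1)/2}).$$
This is ii. Under the hypotheses of iii., integration over $[0,t]$ gives the required bound for $k=0$. Then \eqref{gauss} gives it for all $k$ by induction. The proof for $o$ is the same. \eop

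\subsection{Proof of Theorem \ref{general}}

In case (I), put $\B_1=\B$. In case (II), put $\B_1=\A\C$. In both cases Proposition \ref{recursion} applies with $\B'=\B$ and $\mathcal M=\B_1$. In case (II), this follows from Lemma \ref{cycles} iv., because $\B_1$ commutes with $\A^\circ$. In both cases $\B_1+[\B,\B]$ is norm dense in $\B$. In case (II), one approximates $b$ in $Tb^\circ$, $T\in\B_1$, by elements of $\Z+[\A,\A]$.

\smallskip
\emph{Step 1: the dimension.} Put $f(t)=t^{n/2}\Tr e^{-tP}$. By Lemma \ref{elliptic}, $f(t)=O(t^\beta)$ implies $\Theta=O(t^\beta)$ on $\B$. Part ii. of the proposition then gives $f'(t)=O(t^{\beta-1/2})$.

We may start with some $\beta<0$ such that $2\beta\notin\mathbb Z$. As long as $\beta<-\frac12$, integration over $[t,1]$ improves $\beta$ by $\frac12$. Once $\beta>-\frac12$, the derivative is integrable and $f$ has a limit at $0$. Hence $\Theta=O(1)$ on $\B$. If the limit were zero, integration over $[0,t]$ would improve $\beta$ indefinitely. This is impossible, because $\Tr e^{-tP}$ is bounded away from zero.

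\smallskip
\emph{Step 2: the trace.} The limit defining $\varphi(T)$ exists for $T\in\B_1$, by part ii. It exists and is zero for $T\in[\B,\B]$, by part i. Since $|t^{n/2}\Theta_t(T)|\le\|T\|f(t)$, it exists on all of $\B$. It is a bounded positive trace, and $\varphi(1)>0$.

\smallskip
\emph{Step 3: the difference.} By Borel's lemma, applied to a linear basis of $\cS$, there are linear functionals $\Theta^\kappa_t$, smooth in $t$, such that $\Theta^\kappa_t(S)$ has the termwise differentiable expansion $(4\pi t)^{-n/2}\varphi(\kappa(S))$. Since $\varphi$ is a trace, $\varphi(\kappa(bS))=\varphi(\kappa(S)b)$. So $\Theta^\kappa$ is a heat functional, by Lemma \ref{formal}. Thus $G=\Theta-\Theta^\kappa$ is a heat functional with $G=O(1)$ on $\B$ and $t^{n/2}G_t(T)\to0$ for all $T\in\B$.

\smallskip
\emph{Step 4: case {\rm(I)}.} Repeated use of part iii. gives $G=O(t^\beta)$ on $\B$ for every $\beta$. This is \eqref{full}. If $\varphi(T^*T)=0$, then $\varphi(T^*TK_{0,l})=0$ for all $l$, by the Cauchy-Schwarz inequality. So $\Tr(Te^{-tP}T^*)\to0$, which forces $T=0$.

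\smallskip
\emph{Step 5: case {\rm(II)}.} Fix $q\in\Sym^kL$. By Lemma \ref{elliptic} and the boundedness of $\varphi$,
$$\limsup_{t\to0}\ t^{(n+k)/2}|G_t(Tq)|\le C_q\|T\|\qquad(T\in\B).$$
The left hand side vanishes on $\B_1$ by part iii., and on $[\B,\B]$ by part i. By density, $G=o(1)$ on $\B$. The $o$-version of part iii., which uses the cycles of $\A^\circ$, now gives
\begin{equation}\label{half}
G=o(t^{1/2})\quad\text{on }\A\C .
\end{equation}
Finally, apply the proposition with $\B'=\A\C$, $\mathcal M=\C$ and $\beta=\frac12$. This is allowed because $\C$ commutes with $\A$, so that the cycles of $\A$ can be used. We get $G=o(t)$ on $\C$ and on $[\B',\B']\supseteq[\A,\A]\C$. This is \eqref{two}. \eop

\section{The spectral curvature of a tame spectral triple}\label{curv}

A faithful tracial state $\tau$ on $\A$ is a \emph{Riemannian volume} if $\tau(X(a)+a\dv X)=0$ for all $a$ and $X$. Fix one, and give $\A$ the operator norm of its action on $L^2(\A,\tau)$. The exterior algebra $\Lambda\E=\Lambda\Z(\E)\otimes_\Z\A$ then has a scalar product, the Levi-Civita connection, and the differential $d=\sum_je_j\wedge\nabla_{X_j}$. Let $\Delta_k$ be $(d+d^*)^2$ on $k$-forms. In particular, $\Delta_0=d^*d=-\sum_j(X_j^2+(\dv X_j)X_j)$.

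\begin{dfn}\label{finite}
The data are finite if the closure of $\Delta_0$ is self-adjoint, its space of smooth vectors is $\A$, its kernel is $\mathbb C1$, and $\Tr e^{-t\Delta_0}=O(t^{-\gamma})$ for some $\gamma$.
\end{dfn}

These are the usual finiteness, connectedness and summability conditions. No relation between $\gamma$ and $n$ is assumed. They make $\A$ a Fr\'echet space. We can now state the main result.

\begin{thm}\label{main}
Let a tame spectral triple with a Riemannian bilinear metric of rank $n$ and a Riemannian volume $\tau$ be finite and orientable, or just weakly orientable. Then there is a constant $\vol>0$ with the following properties.
\begin{enumerate}
\item[i.] The subspace $\Z+[\A,\A]$ is dense in $\A$. For $a$ in this subspace, \eqref{intro} holds, and for every $\Z$-linear endomorphism $T$ of $\Z(\E)$,
$$\Tr(aTe^{-t\Delta_1})=\frac{\vol}{(4\pi t)^{n/2}}\Big(\tau(a\tr T)+t\,\tau\big(a\tr(T(\tfrac16\Scal-\Ric))\big)+o(t)\Big).$$
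\item[ii.] If one of these two heat traces has the form $t^{-n/2}(\alpha_0(a)+t\alpha_1(a)+o(t))$ for every $a\in\A$, then the corresponding formula holds for every $a\in\A$. Thus the spectral scalar and Ricci curvatures of \cite{FK}, \cite{FGK}, whenever they are defined, are those of the Levi-Civita connection.
\item[iii.] If the triple has enough cycles, then for all $a\in\A$, all $k$ and all endomorphisms $T$ of $\Lambda^k\Z(\E)$,
$$\Tr(aTe^{-t\Delta_k})\sim\frac{\vol}{(4\pi t)^{n/2}}\sum_{l\geq0}t^l\,\tau\big(a\tr(TK_{0,l}(\Delta_k))\big).$$
\item[iv.] Suppose that $n=2$, or that $n$ is even and the triple has enough cycles. Let $e(R)\in\Z$ be the classical Gauss-Bonnet-Chern integrand, evaluated on the Levi-Civita curvature. Then
$$\sum_k(-1)^k\dim\ker\Delta_k=\vol\cdot\tau(e(R)).$$
\end{enumerate}
\end{thm}

Finiteness says in particular that $L^2(\A,\tau)$, with $\nabla_X=X$ and $V=0$, is a Laplace system. We begin with the density statement.

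\begin{lmma}\label{dense}
For finite data, $\Z+[\A,\A]$ is dense in $\A$, both in the Fr\'echet topology and in norm.
\end{lmma}

\pf By the closed graph theorem, the operator norm on $\A$ is dominated by some $\|\cdot\|_k$. By the Leibniz rule and Lemma \ref{elliptic}, the product of $\A$ is then continuous. Let $H^k$ be the completion of $\A$ for $\|\cdot\|_k$, and let $N_k$ be the closure of $[\A,\A]$ in $H^k$.

Let $X$ be real. The operator $\Lambda^{2k}X+X^*\Lambda^{2k}$ has order at most $2k$, so
$$|{\rm Re}\langle Xu,u\rangle_k|\le C_k\|u\|_k^2 .$$
Galerkin approximation by the spectral projections of $\Delta_0$ therefore solves $u'=Xu$ in $\A$. The solution is unique and satisfies $\|u(s)\|_k\le e^{C_k|s|}\|u(0)\|_k$. By uniqueness, the flow $e^{sX}$ consists of automorphisms of $\A$. Hence it preserves $N_k$, and so does its Gaussian average $e^{tX^2}$.

The displayed estimate says that the symmetric part of $X$ on $H^k$ has norm at most $C_k$. This gives ${\rm Re}\langle X^2u,u\rangle_k\le C_k^2\|u\|_k^2$. So, with $Y=\sum_j(\dv X_j)X_j$, the semigroups $e^{tX_j^2}$ and $e^{tY}$ have norm at most $e^{Ct}$ on $H^k$. Their generators add up to $-\Delta_0$ on the core $\A$. By the Trotter-Chernoff product formula \cite[Section III.5]{EN}, $e^{-t\Delta_0}$ preserves $N_k$.

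In particular, the orthogonal projection of $L^2$ onto $N_0$ commutes with $\Delta_0$, so it preserves $\A$. Thus each $a\in\A$ is a sum $z+a'$ of elements of $\A$ with $a'\in N_0$ and $z\perp[\A,\A]$. Since $\tau$ is a faithful trace, $z$ is central. The bounded map $e^{-t\Delta_0}:L^2\to H^k$ sends $[\A,\A]$ into $N_k$, and hence sends $a'$ into $N_k$. Letting $t\to0$, we get $a'\in N_k$ for every $k$. \eop

\noindent{\bf Proof of Theorem \ref{main}:} The frame identifies $L^2(\Lambda\E)$ with the range of a projection in $M_N(\Z)$ acting on $L^2(\A,\tau)^N$, where $N=2^m$. Use the Levi-Civita connection on this range and the Grassmann connection on its complement. Their sum differs from $X$ by an element of $M_N(\Z)$.

The usual algebraic proof of the Weitzenb\"ock formula gives $(d+d^*)^2=\sum_j\nabla_j^*\nabla_j-V$. Here $V$ is a natural expression in $R$, equal to $0$ on functions and to $-\Ric$ on one-forms. We extend it by zero on the complement. By Lemma \ref{perturb}, this is a Laplace system. Let $\A^\circ$ act by right multiplication and take $\C=M_N(\Z)$. By Lemma \ref{dense}, hypothesis (II) holds.

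Since $\varphi$ is a trace on a matrix algebra, $\varphi=\tr\otimes\varphi_0$, where $\varphi_0$ is the functional of the block of zero-forms. We claim that $\varphi_0$ is a multiple of $\tau$ on $\A$. On that block,
$$b^{(1)}=\Delta_0(b)-2\sum_jX_j(b)X_j,\qquad \Theta_t(b^{(1)})=\Tr([\Delta_0,b]e^{-t\Delta_0})=0\qquad(b\in\A).$$
By \eqref{half} and $K_{1,0}=0$, it follows that $\varphi_0(\Delta_0b)=0$. So $\varphi_0(e^{-s\Delta_0}b)$ does not depend on $s$. As $s\to\infty$, $e^{-s\Delta_0}b$ tends to $\tau(b)1$ in $\A$. Hence $\varphi_0=\vol\cdot\tau$ on $\A$, with $\vol=\varphi_0(1)>0$. Part i. now follows from \eqref{two}.

In ii., the functionals $\alpha_0$ and $\alpha_1$ are continuous on the Fr\'echet space $\A$, by the Banach-Steinhaus theorem. So they are determined by i.

For iii., regard the same system as a system over $\B=M_N(\A)$. Hypothesis (I) holds by Lemma \ref{cycles}, and \eqref{full} applies.

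For iv., the operator $d+d^*$ matches the nonzero eigenspaces in even and odd degrees. So the left hand side equals $\sum_k(-1)^k\Tr e^{-t\Delta_k}$ for every $t$. By i. or iii., it equals the constant term of the expansion. Patodi's theorem \cite{Pa} states that $\sum_k(-1)^k\tr K_{0,n/2}(\Delta_k)=(4\pi)^{n/2}e(R)$ for classical data. By Proposition \ref{transfer}, this identity holds here as well. \eop

\section{Dirac operators and the index formula}\label{diracsec}

We now turn to $D$ itself. Let $\HH^\infty=\bigcap_l{\rm Dom}(D^l)$.

\begin{dfn}
The tame triple is of Dirac type if $\Tr e^{-tD^2}=O(t^{-\gamma})$ for some $\gamma$, and:
\begin{enumerate}
\item[i.] $\omega\eta+\eta\omega=2g(\omega\otimes\eta)$ for $\omega,\eta\in\Z(\E)$;
\item[ii.] $\A$ preserves $\HH^\infty$, and every operator on $\HH^\infty$ which commutes with $\A$ and has a formal adjoint on $\HH^\infty$ is bounded.
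\end{enumerate}
A compatible right action is a norm continuous $*$-representation $b\mapsto b^\circ$ of $\A^{\rm op}$ which preserves $\HH^\infty$, commutes with $\A$ and $\Z(\E)$, agrees with the left action on $\Z$, and satisfies $i[D,b^\circ]=\sum_je_jX_j(b)^\circ$.
\end{dfn}

Condition ii. follows from Connes' finiteness axiom, which makes $\HH^\infty$ a finitely generated projective Hermitian module whose scalar product comes from a trace. Let $\C$ be the $*$-algebra of the operators described in ii. When a right action is being used, we keep in $\C$ only those which also commute with $\A^\circ$.

\begin{ppsn}\label{connection}
On a triple of Dirac type there are operators $\nabla_X$ on $\HH^\infty$, $\Z$-linear in $X$, with $\nabla_X^*=-\nabla_X-\dv X$ for real $X$ and
$$[\nabla_X,a]=X(a),\qquad[\nabla_X,b^\circ]=X(b)^\circ,\qquad[\nabla_X,\omega]=\nabla_X\omega\quad(\omega\in\Z(\E)).$$
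They can be chosen even if the triple is graded. Moreover $D=D_0+\Phi$, where $D_0=-i\sum_je_j\nabla_j$ and $\Phi=\Phi^*\in\C$.
\end{ppsn}

\pf The operator $Q_j=\frac i2(De_j+e_jD)$ is formally skew-adjoint. By the Clifford relation, its commutators with $a$ and $b^\circ$ are $X_j(a)$ and $X_j(b)^\circ$. Hence
$$\nabla^0_X=\sum_jg(X,X_j)\big(Q_j-\tfrac12\dv X_j\big)$$
has all the stated properties except possibly the one involving $\omega$.

The map $\omega\mapsto[\nabla^0_{X_j},\omega]-\nabla_{X_j}\omega$ extends to a $\Z$-linear derivation from the Clifford algebra of $(\Z(\E),g)$ into $\C$. This Clifford algebra is separable over $\Z$ \cite[Chapter IV]{Kn}, so the derivation is $[\Gamma_j,\cdot]$ for some $\Gamma_j\in\C$. We may replace $\Gamma_j$ by its skew-adjoint part, and then by its even part. Put $\nabla_X=\nabla^0_X-\sum_jg(X,X_j)\Gamma_j$.

By \eqref{div}, $D_0$ is symmetric. It has the same commutators with $\A$ and $\A^\circ$ as $D$. Therefore $D-D_0\in\C$. \eop

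We follow the conventions of \cite{BGV}. Put $c_j=-ie_j$, and for a $k$-form $\alpha$ with values commuting with the $e_j$ put
$$c(\alpha)=\frac1{k!}\sum\alpha(X_{j_1},\dots,X_{j_k})\,c_{j_1}\cdots c_{j_k}.$$
The curvature of $\nabla$ commutes with $\A$ and $\A^\circ$, so it lies in $\C$. It splits as $F=F^{\rm spin}+F^{\rm tw}$. Here $F^{\rm spin}$ is the quadratic Clifford element which acts on one-forms as $R$, and $F^{\rm tw}$ commutes with $\Z(\E)$. Put
$$W=\tfrac14\sum_j(e_j\Phi+\Phi e_j)^2-\Phi^2 .$$
Thus $W=0$ if $D$ is the Dirac operator of the Clifford connection $\nabla$.

\begin{thm}\label{dirac}
Let the triple be of Dirac type.
\begin{enumerate}
\item[i.] Suppose that it is weakly orientable, has a compatible right action, and that $\Z+[\A,\A]$ is norm dense in $\A$ (compare Lemma \ref{dense}). Then there is a nonzero positive trace $\varphi$ such that, for $a\in\Z+[\A,\A]$,
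$$\Tr(ae^{-tD^2})=(4\pi t)^{-n/2}\Big(\varphi(a)+t\,\varphi\big(a(W-\tfrac1{12}\Scal)\big)+o(t)\Big).$$
\item[ii.] Suppose instead that it has enough cycles. Then $P=D^2$ has the complete expansion \eqref{full} over $\B=\A\C$, and the formula in i. holds for all $a\in\A$.
\item[iii.] In the situation of ii., let $n$ be even and let $\varepsilon$ be a grading of the triple. For a projection $p\in M_N(\A)$, let $F_p^{\rm tw}$ be the twisting curvature of $\nabla^p_X=\nabla_X+(2p-1)X(p)$. Then
$${\rm Index}(pD^+p)=(4\pi)^{-n/2}(\tr\otimes\varphi)\Big(\varepsilon\,p\,c\big([\hat A(R)\,e^{-F^{\rm tw}_p}]_n\big)\Big),\qquad\hat A(R)={\det}^{1/2}\frac{R/2}{\sinh(R/2)},$$
where $[\,\cdot\,]_n$ denotes the component of degree $n$.
\end{enumerate}
\end{thm}

\pf The algebraic proof of the Lichnerowicz formula gives $D_0^2=\sum_j\nabla_j^*\nabla_j+\frac14\Scal+c(F^{\rm tw})$. Expand $(D_0+\Phi)^2$ and complete the square. This shows that $D^2$ is the Laplace system with connection $\nabla_j+\frac i2(e_j\Phi+\Phi e_j)$ and potential
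$$V=-\tfrac14\Scal-c(F^{\rm tw})+W-\tfrac i2\sum_j[\delta_j\Phi,e_j].$$
Its curvature and potential lie in $\C$. So hypothesis (II) holds in case i. In case ii., hypothesis (I) holds by Lemma \ref{cycles} iv. The second and fourth terms of $V$ are sums of commutators with the $e_j$, and they remain so after multiplication by $a\in\A$. Hence $\varphi(aV)=\varphi(a(W-\frac14\Scal))$. Parts i. and ii. follow from Theorem \ref{general}.

For iii., the operator $D_p=-i\sum_je_j\nabla^p_j$ is a bounded odd perturbation of $D\otimes1$, and it commutes with $p$. By the McKean-Singer formula, the index equals $\Tr(\varepsilon pe^{-tD_p^2})$. By Lemmas \ref{perturb} and \ref{cycles}, $D^2\oplus D_p^2$ is a Laplace system over $M_{N+1}(\B)$ satisfying (I). Its leading functional is a trace, so it is $\tr\otimes\varphi$. The index is therefore $(4\pi)^{-n/2}(\tr\otimes\varphi)(\varepsilon pK_{0,n/2})$.

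The commutant of $\Z(\E)$ in $M_N(\B)$ is a coefficient algebra, with derivations $[\nabla^p_X,\cdot]$ and curvature $F^{\rm tw}_p$. Insert $F=F^{\rm spin}+F_p^{\rm tw}$ and the Lichnerowicz potential in $K_{0,n/2}$, and multiply out the Clifford products. We obtain
$$K_{0,n/2}=\sum_{k\text{ even}}c(\alpha_k),$$
where the $k$-form $\alpha_k$ is a natural expression over that coefficient algebra. The local index theorem \cite[Theorem 4.1]{BGV} states that $\alpha_n=[\hat A(R)e^{-F^{\rm tw}}]_n$ for twisted spinor bundles. By Proposition \ref{transfer}, the same holds here.

Finally, $\sum_je_jc(\alpha_k)e_j=(n-2k)c(\alpha_k)$ for even $k$, while $\sum_je_j\varepsilon e_j=-n\varepsilon$. The trace property gives $(2n-2k)(\tr\otimes\varphi)(\varepsilon pc(\alpha_k))=0$. So only $k=n$ contributes. \eop

\begin{rmrk}\label{fluct}
{\rm By Lemmas \ref{perturb} and \ref{cycles}, the expansion in ii. also holds for $(D+\Psi)^2$, for any self-adjoint $\Psi\in\A\C$. This includes the inner fluctuations. By the Mellin transform, the zeta functions of all differential operators are meromorphic with simple poles. For $n>2$ and $\Phi=0$, the residue at $n-2$ of the zeta function of $|D|$ is a nonzero multiple of $\varphi(\Scal)$, as in the theorem of Kastler, Kalau and Walze \cite{Ka}, \cite{KW}.}
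\end{rmrk}

\section{Spectral curvature for fuzzy spheres}

The fuzzy 3-sphere of \cite{FGR} is tame \cite{BGM}. Its algebra is finite dimensional, so its heat trace is bounded. By Step 1 in the proof of Theorem \ref{general}, it is not weakly orientable. A variant shows that, without orientability, both curvatures can be defined and still differ.

Let $\A=C^\infty(\mathbb T^2)\otimes M_k(\mathbb C)$ with $k\geq2$. Let $X_1,X_2$ be the coordinate fields. Let $X_3,X_4,X_5$ be the inner derivations given by the irreducible representation of $\mathfrak{su}(2)$, with $[X_3,X_4]=X_5$ and cyclically. Take $D=-i\sum_j\gamma_jX_j$, with five anticommuting self-adjoint unitaries $\gamma_j$. This triple is tame, the $\gamma_j$ form an orthonormal central basis of $\E$, and the data are finite for the product trace. The Levi-Civita scalar curvature is $3/2$.

On the other hand, $\Delta_0$ is the sum of the flat Laplacian and a nonzero Casimir operator $\Omega\ge0$ on $M_k(\mathbb C)$. Thus
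$$\Tr e^{-t\Delta_0}=\frac{{\rm Area}(\mathbb T^2)}{4\pi t}\big(k^2-t\Tr\Omega+O(t^2)\big),$$
and the total spectral curvature is negative.

\section{Spectral curvature for the quantum Heisenberg manifold}

Let $\A$ be Rieffel's smooth algebra with parameters $c,\hbar,\mu,\nu$ \cite{Ri}, with the triple of \cite{CS}. It is tame \cite{BGM}, with an orthonormal central basis $e_1,e_2,e_3$. The only nonzero bracket is $[X_1,X_2]=\beta X_3$, for a real constant $\beta\ne0$. Hence $\Scal=-\beta^2/2$. As a representation of the Heisenberg group, $L^2(\A,\tau)$ does not depend on $\hbar$, and neither do its smooth vectors. So the data are finite.

The algebra is graded by subspaces $\A_p$, $p\in\mathbb Z$, and $X_3$ acts on $\A_p$ as a fixed nonzero multiple of $p$. The algebra $\A_0=C^\infty(\mathbb T^2)$ is commutative, with coordinate unitaries $u_1,u_2$. For $f\in\A_0$, the cycles $fu_j^{-1}\otimes u_j$ show that $fe_1$ and $fe_2$ are cyclic.

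The space $\A_1$ consists of the sections of a Hermitian line bundle. Choose $\xi_r\in\A_1$ with $\sum|\xi_r|^2=1$ pointwise. Then $\sum\xi_r^*\xi_r=\sum\xi_r\xi_r^*=1$, so $\sum\xi_r^*\otimes\xi_r$ is a cycle. The form $\sum\xi_r^*d\xi_r$ is a nonzero constant multiple of $e_3$, plus a combination of $e_1,e_2$ over $\A_0$. Thus the triple is weakly orientable for all values of the parameters. By Theorem \ref{main},
$$\Tr(ae^{-t\Delta_0})=\frac{\vol}{(4\pi t)^{3/2}}\Big(\tau(a)\big(1-\tfrac{\beta^2}{12}t\big)+o(t)\Big)\qquad(a\in\Z+[\A,\A]).$$

Now suppose that $\lambda=2\hbar(\mu,\nu)$ is Diophantine, that is, ${\rm dist}(k\cdot\lambda,\mathbb Z)\geq C|k|^{-s}$ for some $C,s>0$ and all $0\ne k\in\mathbb Z^2$. Conjugation by $u_1$ multiplies $\A_p$ by $e^{2\pi ip\lambda_1}$. So every element whose component in $\A_0$ vanishes is a commutator. For $f\in\A_0$ we have $\sum_r[f\xi_r^*,\xi_r]=f-f(\cdot-\lambda)$, and these elements exhaust the functions of mean zero. Hence $\A=\mathbb C+[\A,\A]$, and the triple has enough cycles. The complete expansions then hold, including those for all inner fluctuations of $D$.

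\section{Spectral curvature for Connes-Landi deformed spectral triples}

Let a torus act freely and isometrically on a closed connected Riemannian manifold $M$. Let $\A=C^\infty(M)_\theta$, with the deformed Hodge-Dirac triple \cite{CL}. It is tame \cite{BGM}. We choose the frame $(e_j)$ to be invariant. Then $\Delta_0$ is the classical Laplacian, and the data are finite.

Choose finitely many functions $h_r$, of weights $l_r$ for the action, whose differentials span $T^*M$. Write $e_j=\sum_rf_r\,dh_r$. After averaging over the torus, $f_r$ has weight $-l_r$. The product of elements of opposite weights is not deformed, so $\sum f_r\otimes h_r$ is a Hochschild cycle. Thus the triple is weakly orientable, and Theorem \ref{main} applies for every $\theta$.

Now replace $\A$ by its subalgebra of finite sums of weight vectors, over which the triple is again tame \cite{BGM}. It is of Dirac type. Indeed, operators with a formal adjoint are continuous on $\HH^\infty$, so the elements of $\C$ commute with all of $C^\infty(M)_\theta$. By freeness, for every weight $l$ there are $u_r$ of weight $l$ with $\sum u_r^*u_r=1$. If $a$ is a weight vector, then $\sum_r[au_r^*,u_r]=(1-\zeta)a$, where $\zeta$ is the commutation phase between the two weights. So $a$ is either central or a sum of commutators, and this subalgebra has enough cycles for every $\theta$.

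Theorem \ref{dirac} and Remark \ref{fluct} therefore give complete expansions for fluctuated operators, whose coefficients involve both left and right multiplications. For flat tori such expansions were found in \cite{GIV}.

We end by noting that orientability alone does not imply \eqref{full} for such coefficients. The reason is the small divisor effect observed in \cite{GIV}. On the smooth noncommutative two-torus, let $a=\sum_{q\ne0}a_qU_1^q$. Poisson summation gives
$$\frac t\pi\Tr\big(a\,(a^*)^\circ e^{-t\Delta_0}\big)=\sum_q|a_q|^2\sum_{l\in\mathbb Z^2}e^{-\pi^2|(q\theta,0)-l|^2/t}.$$
For a Liouville number $\theta$, choose increasing integers $q_j\geq2$ with $\epsilon_j={\rm dist}(q_j\theta,\mathbb Z)\le q_j^{-j^2}$. Take the smooth element $a=\sum_jq_j^{-j/2}U_1^{q_j}$. The right hand side tends to zero as $t\to0$, but it is at least $e^{-\pi^2}t^{1/(2j)}$ at $t=\epsilon_j^2$. So it has no expansion in powers of $t$.

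\end{document}
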